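\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{rung}{Rung Lemma}
\newtheorem*{tech}{Technical Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{exs}{Examples}
\newtheorem*{rem}{Remark}

\title{Kazhdan groups and nearest points\\ in CAT(0) cube complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Niblo and Reeves that a Kazhdan group
acting on a finite dimensional CAT(0) cube complex fixes a point. The theory of
hyperplanes is replaced by one first variation argument for broken lines, and
property (T) is used straight from its definition.
\end{abstract}

\section{Introduction}

In a CAT(0) space, each geodesic segment has exactly one point nearest to a
given point of the space. This is among the first consequences of the CAT(0)
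inequality, for which our reference is \cite{BH}. When the space is built from
Euclidean cubes there is also a much finer tool, Sageev's theory of hyperplanes
\cite{S}, and group actions on cube complexes are usually studied by means of it.

The purpose of this note is to show that nearest points suffice for the two
theorems of Niblo and Reeves \cite{NR}. The first is the following.

\begin{thmA}
For each $n\geq 2$, some closed, locally {\rm CAT($-1$)} Riemannian manifold $M$
of dimension $4n$ has the homotopy type of no finite dimensional, locally
{\rm CAT(0)} cube complex.
\end{thmA}

We recall their reduction. The group $Sp(n,1)$ contains a torsion-free cocompact
lattice $G$ \cite{Bo}. Let $M$ be the quotient by $G$ of quaternionic hyperbolic
$n$--space, which has real dimension $4n$ and sectional curvatures in $[-4,-1]$.
For $n\geq 2$, the group $Sp(n,1)$ and its lattices have Kazhdan's property (T)
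\cite[Sections 3.3 and 1.7]{BHV}. Suppose that $M$ is homotopy equivalent to a
finite dimensional, locally CAT(0) cube complex. Then the non-trivial group
$G=\pi_1(M)$ acts freely on the universal cover of that complex, which is CAT(0)
by the Cartan--Hadamard theorem \cite[II.4.1]{BH}. This contradicts the second
theorem, which is therefore the one to prove.

\begin{thmB}
Every action of a group with property {\rm (T)} by cubical automorphisms on a
finite dimensional {\rm CAT(0)} cube complex has a global fixed point.
\end{thmB}

The proof in \cite{NR}, which follows Bo\.zejko, Januszkiewicz and Spatzier
\cite{BJS}, has since been recast and extended to infinite dimensional complexes;
see \cite{NRo} and the survey \cite{C}. In each version the theorem is a quick
deduction from two substantial results. The analytic one is Delorme's theorem that
invariant conditionally negative kernels, or equivalently unitary cocycles, on a
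Kazhdan group are bounded. The geometric one is that hyperplanes separate the
complex, and that the edge-path distance counts the separating hyperplanes. Sageev
proved this by moves on disc diagrams. It also follows from the theorem that the
1--skeleton is a median graph \cite{Ch}. Closest to the present note is Farley's
metric proof \cite{F}. He builds the carriers of the hyperplanes abstractly,
embeds them using Gromov's link condition and a local-to-global theorem, obtains
separation by projecting onto them, and then analyses intersecting pairs of
hyperplanes to compute the distance.

The proof of Theorem B below quotes neither result. It uses no disc diagrams, link
condition or medians, and no hyperplane has to be shown to be embedded, convex or
separating. Its one geometric observation is that a geodesic which starts out
perpendicular to an edge, from an interior point of that edge, can never reach a
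vertex. So each vertex selects an end of every edge, and likewise of every
translate of an edge within a cube. Continuity forces these selections to be
consistent.

The ingredients have precedents. Huang \cite[Section 2.3]{H} lists, among the known
properties of a hyperplane, that it is the preimage of the midpoint under
projection to a dual edge. In the same section he transports a cube along a
shortest path between convex subcomplexes, much as we transport a segment.
Directing edges towards a vertex is the classical argument for trees (see
\cite{C}), and sorting vertices by the nearer end of an edge is Djokovi\'c's
method for graphs \cite{Dj}. The symmetric difference formalism is that of
\cite{NRo,C}. The representation in section 2 is a concrete model for the
familiar positive definite kernel $t^{D}$, and no novelty is claimed for it;
independent random choices on walls are used similarly in \cite{MR}. What appears
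to be new is the argument of section 3, which gets the distance formula from
nearest points without any prior knowledge of hyperplanes.

Section 2 deduces Theorem B from a technical lemma. Section 3 lists the few
textbook facts that we assume and proves the lemma.

\section{Kazhdan's property (T)}

We take groups to be discrete until the remark at the end of this section.

\begin{defn}
A group $G$ has \textbf{property (T)} if there are a non-empty finite set
$K\subset G$ and an $\varepsilon>0$ such that every unitary representation $\pi$
of $G$ without non-zero invariant vectors satisfies
$\max_{k\in K}\|\pi(k)\xi-\xi\|\geq\varepsilon\|\xi\|$ for all vectors $\xi$.
\end{defn}

It follows that for \emph{any} unitary representation $\pi$, any vector $\xi$ and
any $g\in G$,
\begin{equation}\label{T}
\|\pi(g)\xi-\xi\|\leq\frac{2}{\varepsilon}\,\max_{k\in K}\|\pi(k)\xi-\xi\|.
\end{equation}
Indeed, neither side changes when $\xi$ is replaced by its component orthogonal to
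the invariant vectors. After that replacement the left side is at most $2\|\xi\|$
and the right side is at least $2\|\xi\|$.

\begin{thmB}
Every action of a group with property {\rm (T)} by cubical automorphisms on a
finite dimensional {\rm CAT(0)} cube complex has a global fixed point.
\end{thmB}

\begin{proof}
Call the group $G$ and the complex $X$. Write $d$ for the CAT(0) metric and $D$
for the edge-path distance between vertices, so that $d\leq D$. The Technical
Lemma of section 3 provides a $G$--set $H$ and, for all vertices $x,y$, a subset
$S(x,y)\subset H$ with exactly $D(x,y)$ elements, such that
\[
S(x,z)=S(x,y)\mathbin{\triangle}S(y,z),\qquad S(gx,gy)=gS(x,y).
\]

Fix a vertex $v$ and a number $0<t<1$. Give $\Omega=\{\pm1\}^H$ the product
probability measure in which each coordinate has mean $t$. The action
$(g\omega)(h)=\omega(g^{-1}h)$ preserves this measure. The signs
$\chi_{x,y}(\omega)=\prod_{h\in S(x,y)}\omega(h)$ satisfy
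$\chi_{x,z}=\chi_{x,y}\chi_{y,z}$ and
$\chi_{x,y}(g^{-1}\omega)=\chi_{gx,gy}(\omega)$. Hence
\[
(\pi(g)f)(\omega)=\chi_{v,gv}(\omega)\,f(g^{-1}\omega)
\]
defines a unitary representation of $G$ on $L^2(\Omega)$. By independence
$\chi_{v,gv}$ has mean $t^{D(v,gv)}$, so the constant function $\mathbf 1$
satisfies $\|\pi(g)\mathbf 1-\mathbf 1\|^2=2(1-t^{D(v,gv)})$. With
$L=\max_{k\in K}D(v,kv)$, inequality \eqref{T} gives
\[
1-t^{D(v,gv)}\leq 4\varepsilon^{-2}(1-t^L).
\]
Dividing by $1-t$ and letting $t\to1$, we find that
$D(v,gv)\leq 4L/\varepsilon^2$ for every $g\in G$. So the orbit $Gv$ is bounded in
the metric $d$. The space $X$ is complete \cite[I.7.50]{BH}, and a group of
isometries of a complete CAT(0) space fixes the circumcentre of any bounded orbit
\cite[II.2.7--2.8]{BH}.
\end{proof}

\begin{rem}
The same proof applies to a topological group acting continuously, with $K$
compact. Stabilisers of vertices and edges are then open, so $Kv$ is finite. Each
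element of $H$ will be the class of an edge, so the functions of finitely many
coordinates have open stabilisers under $\pi$. As they are dense, $\pi$ is
strongly continuous.
\end{rem}

\section{CAT(0) cube complexes}

A \textbf{cube complex} is made by gluing Euclidean unit cubes along isometries of
faces, and is given the resulting path metric $d$. Throughout this section $X$ is
a finite dimensional cube complex for which $d$ is CAT(0). A \textbf{broken line}
is a path made of finitely many straight segments, each lying in a cube. We assume
the following facts, none of which is special to cubes.

\begin{itemize}
\item[(i)] Any two points of $X$ are joined by a shortest path which is a broken
line \cite[I.7.29, I.7.50]{BH}.
\item[(ii)] Straight segments in cubes are geodesics, so cubes are isometrically
embedded. (The interior of such a segment lies in one open cell. Near each point
of that cell, $X$ is the product of the cell with a cone \cite[I.7.39]{BH}. So the
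segment is a local geodesic, and hence a geodesic \cite[II.1.4]{BH}.)
\item[(iii)] A geodesic segment has a unique point nearest to any given point of
$X$ \cite[II.2.4]{BH}.
\end{itemize}

\begin{defn}
Single out one coordinate of a cube, so as to write it as $[0,1]\times B$. The
segments $[0,1]\times\{b\}$, for $b\in B$, are called \textbf{rungs} of the cube,
and are \textbf{translates} of one another. Two rungs in $X$ are \textbf{parallel}
if they are connected by a finite sequence of rungs, each a translate of the
previous one in some cube. We write $[r]$ for the parallel class of a rung $r$,
and $H$ for the set of these classes.
\end{defn}

\begin{exs}
Every edge is a rung, and every rung is a translate of an edge. In a tree, $H$ is
just the set of edges. In the square tiling of the plane, a class consists of the
unit segments running straight across one row, or one column, of squares.
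\end{exs}

The interior of a rung lies in a single open cell, and any cube which meets that
open cell has it as an open face. Therefore:
\begin{itemize}
\item[$(*)$] \emph{A cube containing an interior point of a rung $r$ has $r$ as one
of its rungs.}
\end{itemize}
In particular no vertex is interior to a rung, and the only rung whose interior
meets an edge $e$ is $e$ itself.

For $z\in X$ and a rung $[0,1]\times\{b\}$ of a cube $[0,1]\times B$, let
$s(z,b)\in[0,1]$ be the first coordinate of the point of the rung nearest to $z$.
By (ii) and (iii), it is the unique minimiser over the compact interval $[0,1]$ of
the function $s\mapsto d(z,(s,b))$, which is jointly continuous in $s$, $z$ and
$b$. So $s(z,b)$ is continuous in $z$ and $b$.

\begin{rung}
If the point of a rung $r$ nearest to $z\in X$ is interior to $r$, then $z$ is
interior to a rung parallel to $r$.
\end{rung}

\begin{proof}
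Let $p_0$ be that nearest point, and take a shortest broken line
$p_0,p_1,\ldots,p_m=z$, with each $[p_i,p_{i+1}]$ a non-degenerate segment in a
cube $C_i$. No path from $r$ to $z$ is shorter. Starting from $r_0=r$, we construct
rungs $r_i$ parallel to $r$ such that $p_i$ is interior to $r_i$ and, if $i>0$, the
rung $r_i$ lies in $C_{i-1}$ and is perpendicular to $[p_{i-1},p_i]$. The rung
$r_m$ is then the one required.

Suppose that $r_i$ has been constructed and that $i<m$. By $(*)$ it is a rung of
$C_i$. Slide $p_i$ along $r_i$, in either direction, keeping the other corners
fixed. We still have a broken line from $r$ to $z$, so its length has derivative
zero at the original position. The incoming segment, if there is one, is
perpendicular to $r_i$ and contributes zero to this derivative. Hence the outgoing
segment $[p_i,p_{i+1}]$ also contributes zero, which means that it too is
perpendicular to $r_i$. Thus $p_i$ and $p_{i+1}$ have the same coordinate in the
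direction of $r_i$, and we may take $r_{i+1}$ to be the translate of $r_i$ through
$p_{i+1}$ in $C_i$.
\end{proof}

The cubical automorphisms of $X$ permute $H$, and we can now supply the sets used
in section 2.

\begin{tech}
There are subsets $S(x,y)\subset H$, indexed by pairs of vertices of $X$, such that
for all vertices $x,y,z$ and all cubical automorphisms $g$:
\begin{itemize}
\item[1)] $S(x,z)=S(x,y)\mathbin{\triangle}S(y,z)$;
\item[2)] $S(gx,gy)=gS(x,y)$;
\item[3)] $|S(x,y)|=D(x,y)$.
\end{itemize}
\end{tech}

\begin{proof}
A vertex $x$ is interior to no rung. By the Rung Lemma, the point of any rung
nearest to $x$ is therefore one of its two ends; say that $x$ \emph{selects} this
end. In a cube $[0,1]\times B$, the continuous function $s(x,\cdot)$ on the
connected set $B$ takes values in $\{0,1\}$, so it is constant. Consequently, two
vertices which select different ends of one rung do so on all its translates, and
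hence on its whole parallel class. Put
\[
S(x,y)=\{\,[r]\in H : x\text{ and }y\text{ select different ends of }r\,\}.
\]
Part 1 holds because a rung has just two ends, and part 2 because $g$ is an
isometry.

Next, suppose that $x$ and $y$ are the ends of an edge $e$. We claim that
\begin{equation}\label{edge}
S(x,y)=\{[e]\}.
\end{equation}
On $e$ each of $x,y$ selects itself, so $[e]\in S(x,y)$. Conversely, let
$[r]\in S(x,y)$. As a point $z$ runs along $e$ from $x$ to $y$, its nearest point
on $r$ moves continuously from one end of $r$ to the other, so at some moment it is
interior to $r$. By the Rung Lemma, $z$ is then interior to a rung parallel to $r$.
By $(*)$ this rung is $e$, which proves \eqref{edge}. Applying part 1 along a
shortest edge path, we get $|S(x,y)|\leq D(x,y)<\infty$ for all vertices $x,y$.

For the opposite inequality, let $y\neq x$. A shortest broken line from $y$ to $x$
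begins with a non-degenerate segment $[y,p]$ in a cube, which we identify with
$[0,1]^k$ so that $y$ is the origin. Some coordinate of $p$ is positive. Let
$e=[y,y']$ be the edge along that axis, and let $q$ be the orthogonal projection of
$p$ to $e$. Then
\[
d(q,x)\leq|q-p|+d(p,x)<|y-p|+d(p,x)=d(y,x).
\]
So on $e$ the vertex $x$ does not select $y$, and therefore $[e]\in S(x,y)$. By
part 1 and \eqref{edge}, $S(x,y')=S(x,y)\setminus\{[e]\}$. Thus every vertex
$y\neq x$ has a neighbour at which $|S(x,\cdot)|$ is smaller by one. Repeating this
step, we must reach $x$ after at most $|S(x,y)|$ edges. Hence
$D(x,y)\leq|S(x,y)|$, which completes part 3.
\end{proof}

\end{document}
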